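# Classification of Hilbert spaces in twistor quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Twistor quantization represents $\hat Z^A$ by $Z^A$ and $\hat{\bar Z}_A$ by $-\partial/\partial Z^A$. Deguchi and Note constructed one inner product making these operators adjoint on six families of monomials, and found it positive for only one family. We determine all positive semidefinite inner products with this property on rational twistor functions with poles on an arbitrary algebraic surface. If the surface meets the closed upper half of projective twistor space in $b$ connected components, these inner products are parametrized by the positive semidefinite matrices of order $b-1$. Each is a combination of scalar products of the massless fields obtained by encircling the components. No continuity, integrability or frequency condition is assumed. The result follows from a classification valid for every regular holonomic module spanned by helicity eigenvectors. We also give a space of algebraic functions on which the representation holds literally, with a positive-definite inner product.

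## I. INTRODUCTION

Penrose's twistor theory [1] encodes massless fields in holomorphic functions of four complex variables $Z^A$. Its quantization rule [2,3] declares $-\partial/\partial Z^A$ to be adjoint to multiplication by $Z^A$, with indices placed by a Hermitian metric of signature $(2,2)$. Because this metric is indefinite, it is not evident which spaces of twistor functions allow the rule to hold with a positive norm.

Several inner products are known. Penrose used contour integrals [2,3]. Eastwood and Ginsberg gave a cohomological pairing [5], and Eastwood and Pilato proved its positivity using the density of elementary states [6]. The resulting ladder representations [7] have realizations in Fock space and in $L^2$ cohomology [8–10]; for recent related constructions see Refs. 11 and 12. Fields based on a line or a twisted cubic were considered by Eastwood, Hughston and Hurd [13]. These works construct particular states or inner products. Classifications of positive forms by contour integrals are known for a different class of objects, namely bimodules over generalized Weyl algebras [14].

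Deguchi and Note [4] addressed the adjointness question directly. They defined an inner product by analytic continuation on monomials with poles on two coordinate planes. One of the six choices of planes gives a Hilbert space, and the other five give indefinite spaces. The same single choice gives nonsingular positive-frequency fields. They asked whether there is a reason for this coincidence, and whether their inner product is the scalar product of massless fields.

Here we replace the two planes by an arbitrary algebraic surface and find every positive inner product (Theorem 2). The answer depends only on how the surface falls into connected pieces in the closed upper half of projective twistor space. Penrose's prescription of a contour separating the singularities is thus a consequence of the quantization rule and positivity.

The underlying result (Theorem 1) covers algebraic functions and quotient spaces as well. Its main step is to show that the twistor operators automatically exponentiate, which is false for general representations of the commutation relations. To our knowledge both classifications are new. They answer the two questions of Ref. 4.

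Section II fixes the setting. Section III attaches a Fock representation to a contour, and Sec. IV proves the estimate needed for exponentiation. Sections V and VI contain the classifications, and Sec. VII treats particular cases. Section VIII identifies the inner products with those of massless fields, and Sec. IX is a summary. Appendix A determines the null vectors, and Appendix B constructs a function space without any.

## II. TWISTOR OPERATORS AND ADMISSIBLE INNER PRODUCTS

Write $Z=(\omega,\varpi)$, where $\varpi$ is the spinor $\pi_{\dot\alpha}$, and put
$$x=(\omega+\varpi)/\sqrt2,\qquad y=(\varpi-\omega)/\sqrt2 .\tag{2.1}$$
Then $\alpha=(x_1,x_2,y_1,y_2)$ are the coordinates of Ref. 4, and $\bar Z_AZ^A=|x|^2-|y|^2$. Let $\mathcal D$ be the algebra of differential operators with polynomial coefficients. The quantization rule is the antilinear anti-involution of $\mathcal D$ given by
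$$x_j^*=-\partial_{x_j},\qquad y_j^*=\partial_{y_j}.\tag{2.2}$$

An **admissible form** on a $\mathcal D$-module $M$ is a positive semidefinite Hermitian form $h$, antilinear in its first argument, such that
$$h(Pu,v)=h(u,P^*v)\qquad(P\in\mathcal D).\tag{2.3}$$
Its null vectors form a submodule. The completion of the quotient is the *Hilbert space of $h$*.

An eigenvector of the Euler operator $x\cdot\partial_x+y\cdot\partial_y$ with eigenvalue $n$ has *degree* $n$ and helicity $s=-n/2-1$. We say that $M$ is of **finite type** if it is spanned by vectors of integer degree and is regular holonomic in the algebraic sense, which includes regularity at infinity. We use two published facts.

* **(D1)** Regular holonomicity is preserved by subquotients, and by the cohomology modules of direct images, inverse images and tensor products [15, Chap. 6].
* **(D2)** If a regular holonomic $\mathcal D$-module has a locally finite Euler operator, its Fourier transform is regular holonomic [16, Théorème 7.24]. The Fourier transform is the twist by $\alpha\mapsto-\partial$, $\partial\mapsto\alpha$.

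By (D1), the space
$$\mathsf R_F=\mathbb C[x,y][1/F]\tag{2.4}$$
is of finite type for every nonzero homogeneous polynomial $F$. So are its subquotients, and so is any module generated by finitely many algebraic functions of integer degree.

The closed upper half of projective twistor space $\mathbf{PT}$ is $\mathbf K=\{|y|\le|x|\}$, and its complement is $\mathbf{PT}^-$. A $2\times2$ matrix $B$ defines the line $L_B=\{y=Bx\}$. In operator norm, the ball $\|B\|<1$ is the forward tube, and $\|B\|\le1$ is its closure in compactified complex Minkowski space.

## III. A FOCK REPRESENTATION ATTACHED TO A CONTOUR

Let $\mathcal F$ be the Bargmann–Fock space [17] in the variables $w=(\xi_1,\xi_2,\eta_1,\eta_2)$. Its monomials are orthogonal with $\|w^\nu\|^2=\nu!$. Equivalently, its norm is that of $L^2(\pi^{-4}e^{-|w|^2}d^8w)$. We let $\mathcal D$ act on $\mathbb C[[w]]$ by
$$x\mapsto\partial_\xi,\qquad\partial_x\mapsto-\xi,\qquad y\mapsto\eta,\qquad\partial_y\mapsto\partial_\eta .\tag{3.1}$$
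The operators $\mathsf a=(x_1,x_2,\partial_{y_1},\partial_{y_2})$ act as $\partial/\partial w_\mu$, and the $\mathsf a_\mu^*$ act as $w_\mu$. The number operator is
$$N=\sum_\mu\mathsf a_\mu^*\mathsf a_\mu=y\cdot\partial_y-x\cdot\partial_x-2 .\tag{3.2}$$
If a homomorphism $\varphi:M\to\mathbb C[[w]]$ takes values in $\mathcal F$, comparison of coefficients shows that $\langle\varphi u,\varphi v\rangle$ is admissible.

Let $M$ be of finite type. A **contour** for $M$ is a linear functional $\ell$ that vanishes on $\sum_j(y_jM+\partial_{x_j}M)$. This abstracts restriction to $L_0$ followed by integration over a cycle. The contours form a finite-dimensional space by (D1). Each defines a homomorphism
$$\mathcal L_\ell v=\sum_{\beta,\gamma}\ell(x^\beta\partial_y^\gamma v)\,\frac{\xi^\beta\eta^\gamma}{\beta!\,\gamma!}.\tag{3.3}$$
By Taylor's formula, every homomorphism $\varphi:M\to\mathbb C[[w]]$ has this form, with $\ell(v)=(\varphi v)(0)$. If $v$ has degree $n$, only terms with $|\gamma|-|\beta|=n+2$ occur.

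For $v$ of degree $-2$, define the Penrose transform as the series
$$\phi_{\ell,v}(B)=\sum_{j\ge0}\phi_j(B),\qquad\phi_j(B)=\frac1{j!}\,\ell\big((\partial_y\cdot Bx)^jv\big).\tag{3.4}$$
For a function $v$, this is the expansion of the integral of $v(x,Bx)$. Fields of other helicities are obtained by first applying coordinates or derivatives to reach degree $-2$.

We call $\ell$ **regular** if, for each such $v$, the series defines a holomorphic function on a ball $\|B\|<\rho$ with $\rho>1$. The radius may depend on $v$. The space of regular contours is denoted by $V(M)$.

We now compare regularity with the Fock norm. Let $\Psi_j$ be the part of $\mathcal L_\ell v$ of bidegree $(j,j)$, and put $m_j=\sup_{\|B\|\le1}|\phi_j(B)|$. Then
$$\phi_j(B)=\frac1{j!}(\partial_\eta\cdot B\partial_\xi)^j\Psi_j=\Big\langle\frac{(\eta\cdot\bar B\xi)^j}{j!},\Psi_j\Big\rangle .$$
If $\sigma_1,\sigma_2$ are the singular values of $B$, the first vector in the bracket has squared norm $\sum_{k=0}^j\sigma_1^{2k}\sigma_2^{2(j-k)}$. This is at most $j+1$ when $\|B\|\le1$.

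In the other direction, $\phi_j(\eta\xi^T)=j!\,\Psi_j(\xi,\eta)$, so $|\Psi_j|\le m_j|\xi|^j|\eta|^j/j!$. Using $\pi^{-2}\int|\xi|^{2j}e^{-|\xi|^2}d^4\xi=(j+1)!$, we obtain
$$\frac{m_j}{\sqrt{j+1}}\le\|\Psi_j\|\le(j+1)\,m_j .\tag{3.5}$$
By Cauchy's estimates, $\ell$ is regular exactly when $m_j$ decays geometrically for every $v$ of degree $-2$.

If $v$ has degree $n>-2$, every monomial of $\mathcal L_\ell v$ contains an $\eta$. Hence $\|\mathcal L_\ell v\|^2\le\sum_k\|\mathcal L_\ell\partial_{y_k}v\|^2$. If $n<-2$, we have similarly $\|\mathcal L_\ell v\|^2\le\sum_k\|\mathcal L_\ell x_kv\|^2$. Induction on $|n+2|$ gives the last assertion below.

**Lemma 1.** *A contour $\ell$ is regular if and only if $\|\Psi_j\|$ decays geometrically for every $v$ of degree $-2$. In that case $\mathcal L_\ell M\subset\mathcal F$.*

## IV. ANALYTIC VECTORS FOR THE NUMBER OPERATOR

Let $h$ be any admissible form on a module $M$ of finite type. We bound $h(v,N^kv)$ by showing that its generating series solves an ordinary differential equation with at worst a regular singularity.

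Let $M'=\{\bar u:u\in M\}$ be the complex conjugate vector space, with the action
$$\alpha^A\bar u=\overline{(\alpha^A)^*u},\qquad\partial_A\bar u=-\overline{\partial_A^*u}.$$
Up to sign changes of coordinates, $M'$ is the Fourier transform of the complex conjugate module. It is therefore regular holonomic by (D2). The bilinear pairing $[\bar u,v]=h(u,v)$ satisfies
$$[\alpha^A\bar u,v]=[\bar u,\alpha^Av],\qquad[\partial_A\bar u,v]+[\bar u,\partial_Av]=0 .\tag{4.1}$$

Next, let $\widetilde M$ be the inverse image of $M$ under the map
$$\mathbb C^4\times\mathbb C^\times\to\mathbb C^4,\qquad(x,y,t)\mapsto(t^{-1}x,ty).$$
Explicitly, $\widetilde M=M[t,t^{-1}]$, and $x,\ y,\ \partial_x,\ \partial_y,\ t\partial_t$ act respectively as
$$tx,\qquad t^{-1}y,\qquad t^{-1}\partial_x,\qquad t\partial_y,\qquad t\partial_t+G,$$
where $G=N+2$. Put
$$\mathcal N=M'\otimes_{\mathbb C[\alpha]}\widetilde M,\qquad\mathcal E=\mathcal N\Big/\sum_A\partial_A\mathcal N .$$
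The module $\mathcal E$ is the top cohomology of the direct image of $\mathcal N$ on $\mathbb C^\times$. By (D1) it is regular holonomic.

We have $[G,x]=-x$, $[G,y]=y$, $[G,\partial_x]=\partial_x$ and $[G,\partial_y]=-\partial_y$. Consequently the map
$$\widetilde M\to M[[\tau]],\qquad g(t)v\mapsto g(e^\tau)e^{\tau G}v$$
carries the twisted action of $\mathcal D$ to the original one, and carries $t\partial_t$ to $d/d\tau$. By Eq. (4.1),
$$\bar u\otimes g(t)v\ \longmapsto\ g(e^\tau)\sum_{k\ge0}\frac{\tau^k}{k!}\,h(u,G^kv)\tag{4.2}$$
is a well-defined map $\mathcal E\to\mathbb C[[\tau]]$. It commutes with differential operators in $t=e^\tau$.

The connection $\mathbb C(t)\otimes\mathcal E$ has regular singularities. By Fuchs' criterion, the class of $\bar v\otimes v$ in it is annihilated by a nonzero operator with at worst a regular singularity at $t=1$. After left multiplication by a polynomial, to clear denominators and torsion, this operator annihilates the class in $\mathcal E$. It therefore annihilates the series (4.2) with $u=v$ and $g=1$.

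Formal power series solutions at such a point converge [18, Chap. 4]. Multiplying the series by $e^{-2\tau}$, we obtain the following.

**Lemma 2.** *For each $v\in M$ there is a constant $C$ such that $h(v,N^kv)\le C^{k+1}k!$ for all $k\geq 0$.*

In particular, $\|N^kv\|^2\le C(2C)^{2k}(k!)^2$. Thus every vector of $M$ is analytic for $N$.

## V. HILBERT SPACES FOR MODULES OF FINITE TYPE

Suppose first that $\mathcal L_\ell M\subset\mathcal F$. Apply Lemma 2 to the form $\langle\mathcal L_\ell u,\mathcal L_\ell v\rangle$. The homogeneous parts $\Psi^{(k)}$ of $\mathcal L_\ell v$ then satisfy
$$\sum_ke^{k/(2C)}\|\Psi^{(k)}\|^2\le2C .$$
Together with Lemma 1, this gives
$$\ell\in V(M)\iff\mathcal L_\ell M\subset\mathcal F .\tag{5.1}$$

Now let $h$ be any admissible form, with Hilbert space $\mathcal H$. We use two theorems of Nelson [19].

* A symmetric operator with a dense set of analytic vectors is essentially self-adjoint.
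* Let a finite-dimensional real Lie algebra act by skew-symmetric operators on an invariant dense domain. If the sum of the squares of a basis is essentially self-adjoint, the closures of the operators generate a unitary representation of the simply connected group.

The operators $(\mathsf a_\mu-\mathsf a_\mu^*)/\sqrt2$, $i(\mathsf a_\mu+\mathsf a_\mu^*)/\sqrt2$ and $i$ span a Heisenberg algebra. The sum of their squares is $-(2N+5)$, which is essentially self-adjoint by Lemma 2. They therefore exponentiate. By the Stone–von Neumann theorem [20], $\mathcal H$ is a direct sum of copies of $\mathcal F$, with the action (3.1).

The components of the map $M\to\mathcal H$ are homomorphisms with values in $\mathcal F$. By Eq. (5.1) they have the form $\mathcal L_{\ell'_k}$ with $\ell'_k\in V(M)$. They are linearly independent because the image of $M$ is dense, so there are finitely many.

Fix a basis $\ell_1,\dots,\ell_r$ of $V(M)$ and write $\ell'_k=\sum_jc_{kj}\ell_j$. With $H=c^\dagger c$, we find
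$$h(u,v)=\sum_{i,j=1}^rH_{ij}\,\langle\mathcal L_{\ell_i}u,\mathcal L_{\ell_j}v\rangle .\tag{5.2}$$
Conversely, factoring any positive semidefinite $H$ as $c^\dagger c$ shows that Eq. (5.2) is admissible.

It remains to show that $h$ determines $H$. It suffices to prove that the image of
$$\varphi=(\mathcal L_{\ell_1},\dots,\mathcal L_{\ell_r}):M\to\mathcal F\otimes\mathbb C^r$$
is dense. Let $\chi$ be orthogonal to the image. By Lemma 2, $\langle\chi,e^{i\theta N}\varphi v\rangle$ is real analytic in $\theta$. All its derivatives vanish at $\theta=0$, so it vanishes identically.

Hence $\chi$ is orthogonal to every homogeneous part of every vector in the image. The image contains $w^\nu\varphi v$, whose part of degree $|\nu|$ is $w^\nu\otimes(\ell_i(v))_i$. The vectors $(\ell_i(v))_i$ fill $\mathbb C^r$, so $\chi=0$. We have proved the following.

**Theorem 1.** *Let $M$ be of finite type and let $r=\dim V(M)$.*

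1. *Equation (5.2) is a bijection between positive semidefinite Hermitian matrices of order $r$ and admissible forms on $M$.*
2. *For every admissible form the twistor operators exponentiate, and the Hilbert space is a sum of $\operatorname{rank}H$ copies of $\mathcal F$.*
3. *A positive-definite admissible form exists if and only if the maps $\mathcal L_\ell$, $\ell\in V(M)$, have no common nonzero kernel.*

## VI. INNER PRODUCTS FOR RATIONAL TWISTOR FUNCTIONS

Let $F$ be a homogeneous polynomial of degree $d\ge1$, which we may take without repeated factors. Put
$$S=\{F=0\}\subset\mathbf{PT},\qquad\Sigma=S\cap\mathbf K .$$
The set $\Sigma$ is compact and semialgebraic. It has finitely many connected components $\Sigma_1,\dots,\Sigma_b$, each connected by semialgebraic paths [21, Chap. 2]. We compute $V(\mathsf R_F)$.

### A. All contours

Assume $L_0\not\subset S$, and let $p_a$ be the distinct points of $L_0\cap S$. Setting $y=0$ identifies $\mathsf R_F/\sum_j y_j\mathsf R_F$ with $\mathbb C[x][1/F(x,0)]$. A contour vanishes on every element $u$ of degree $m\ne-2$, because $(m+2)u=\partial_x\cdot(xu)$.

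Put $Dx=x_1dx_2-x_2dx_1$. The map $u\mapsto u\,Dx$ identifies the elements of degree $-2$ with the rational one-forms on $L_0$ having poles among the $p_a$. For $g_1,g_2$ of degree $-1$,
$$(\partial_{x_1}g_1+\partial_{x_2}g_2)\,Dx=d(x_1g_2-x_2g_1),$$
and every element of degree zero can be written as $x_1g_2-x_2g_1$. Divergences thus correspond to exact forms, which on a projective line are the forms without residues. Every contour is therefore
$$\ell_c(f)=\sum_ac_a\operatorname{Res}_{p_a}f(x,0)\,Dx\qquad(\deg f=-2).\tag{6.1}$$
Moreover, $\ell_c=0$ exactly when all the $c_a$ are equal.

### B. Each component gives a regular contour

Choose disjoint open neighborhoods $O_i$ of the $\Sigma_i$. By compactness there is $\rho>1$ such that $S\cap\{|y|\le\rho|x|\}\subset\bigcup_iO_i$.

The matrices with $\|B\|<\rho$ and $L_B\not\subset S$ form a connected set, being a ball minus a proper analytic subset. On this set, the number $n_i$ of points of $L_B\cap S$ in $O_i$, counted with multiplicity, is constant.

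A point $[x:y]\in\Sigma_i$ lies on $L_B$ for $B=yx^\dagger/|x|^2$, and $\|B\|\le1$. The nearby lines through this point sweep out a set with interior, so they cannot all lie in $S$. Hence $n_i\ge1$.

Suppose $b\ge2$. A line $L_B\subset S$ with $\|B\|<\rho$ would lie in a single $O_i$. So would all nearby lines, contradicting $n_j\ge1$ for $j\ne i$. There is thus no such line. It follows that
$$\text{every component }\Sigma_i\text{ meets }L_0 .\tag{6.2}$$
This is trivially true for $b=1$ as well.

For $b\ge2$, let $\ell_i$ be the contour (6.1) with $c_a=1$ on $\Sigma_i$ and $c_a=0$ elsewhere. The sum of the residues of $f(x,Bx)Dx$ at the points in $O_i$ is locally an integral over a fixed cycle. It is therefore holomorphic for $\|B\|<\rho$, and its Taylor series is $\phi_{\ell_i,f}$. Thus $\ell_i$ is regular. By Eq. (6.2), the only linear relation among these contours is $\sum_i\ell_i=0$. Hence $\dim V(\mathsf R_F)\ge b-1$.

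### C. There are no other regular contours

The group $\mathrm U(2,2)$ preserves Eq. (2.2) and $\mathbf K$. It therefore preserves $b$ and the cone of admissible forms, whose real dimension is $(\dim V)^2$ by Theorem 1. To prove $\dim V\le b-1$ we may thus choose the frame freely.

A generic line meets $S$ in $d$ distinct points, and $\mathrm U(2,2)$ is transitive on the forward tube. We may therefore assume that $L_0$ is such a line. If $d=1$ there is no nonzero contour, so let $d\geq2$.

Join each pair $p_a,p_{a'}$ lying in the same component by a semialgebraic path in $\Sigma$. The images of these paths under $[x:y]\mapsto[x]$ have real dimension at most one. After a unitary change of $x$, we may assume $x_1\ne0$ on all the paths and at all the $p_a$.

Put $\zeta=x_2/x_1$ and $F^B(\zeta)=F\big(1,\zeta,B(1,\zeta)^T\big)$. The coefficient of $\zeta^d$ is $F(e_2,Be_2)$, where $e_2=(0,1)^T$. It is nonzero at $B=0$.

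Let $\ell_c$ be regular, normalized by $\sum_ac_a=0$. We show that $c$ is constant along the paths by recovering it from residues, in the spirit of the converse of Abel's theorem [22]. For $0\le k\le d-2$ and small $B$, the transform of $x_1^{d-2-k}x_2^k/F$ is
$$\psi_k(B)=\sum_a\frac{c_a\,\zeta_a(B)^k}{\partial_\zeta F^B(\zeta_a(B))},\tag{6.3}$$
where the $\zeta_a(B)$ are the roots of $F^B$. By regularity, these finitely many functions extend holomorphically to a ball $\|B\|<\rho'$ with $\rho'>1$. Let $\Omega$ be the connected open subset of that ball on which $F(e_2,Be_2)\ne0$.

For $B\in\Omega$, consider the pairing on polynomials of degree less than $d$,
$$(I,R)_B=\sum_{\text{finite poles}}\operatorname{Res}\frac{IR\,d\zeta}{F^B}.$$
It is holomorphic in $B$. It is nondegenerate, since $(\zeta^i,\zeta^j)_B$ vanishes for $i+j<d-1$ and is nonzero for $i+j=d-1$. The polynomials $1,\dots,\zeta^{d-2},\partial_\zeta F^B$ form a basis. There is therefore a unique $I_B$, holomorphic in $B\in\Omega$, with
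$$(I_B,\zeta^k)_B=\psi_k(B)\quad(0\le k\le d-2),\qquad(I_B,\partial_\zeta F^B)_B=0 .\tag{6.4}$$

For small $B$, the interpolation polynomial with values $c_a$ at $\zeta_a(B)$ satisfies Eq. (6.4), so it equals $I_B$. Then $F^B$ divides $\prod_a(I_B-c_a)$. The remainder of this division is holomorphic on $\Omega$, so it vanishes throughout. Hence
$$B\in\Omega,\quad F^B(\zeta)=0\quad\Longrightarrow\quad I_B(\zeta)\in\{c_1,\dots,c_d\}.\tag{6.5}$$

Take a point $p=[1:\zeta:y]\in\Sigma$. The lines $L_B$ through $p$ are given by the matrices $B(p,u)$ with columns $y-\zeta u$ and $u$, where $u\in\mathbb C^2$. The condition $\|B(p,u)\|<\rho'$ defines a nonempty convex open set of $u$. Removing the zeros of the nonzero polynomial $F(e_2,u)$ leaves it nonempty and connected.

The function $I_{B(p,u)}(\zeta)$ is continuous in $(p,u)$ and takes finitely many values by Eq. (6.5). It is therefore independent of $u$ and locally constant in $p$. At $p=p_a$, the choice $u=0$ gives the value $c_a$. Following the paths, we conclude that $c$ is constant on each component. Thus $\dim V\le b-1$.

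Returning to the original frame, $\ell_1,\dots,\ell_{b-1}$ are a basis of $V(\mathsf R_F)$. For $J\subset\{1,\dots,b\}$, put $\ell_J=\sum_{i\in J}\ell_i$. Let $F_J$ be the product of those irreducible factors of $F$ whose zeros in $\mathbf K$ all lie in $\bigcup_{i\in J}\Sigma_i$; an empty product is $1$. Theorem 1 and Appendix A give our main result.

**Theorem 2.** *Let the surface $F=0$ meet $\mathbf K$ in $b$ connected components. If $b=1$, the only admissible form on $\mathsf R_F$ is zero. If $b\ge2$, the admissible forms are exactly*
$$h(f,g)=\sum_{i,j=1}^{b-1}H_{ij}\,\langle\mathcal L_{\ell_i}f,\mathcal L_{\ell_j}g\rangle,\tag{6.6}$$
*where $H$ is a uniquely determined positive semidefinite matrix. The Hilbert space is a sum of $\operatorname{rank}H$ copies of $\mathcal F$. Furthermore,*
$$\ker\mathcal L_{\ell_J}=\mathsf R_{F_J}+\mathsf R_{F_{J^c}},\tag{6.7}$$
*and for positive-definite $H$ the null space of $h$ is $\sum_i\mathsf R_{F_{\{i\}}}$.*

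Every value of $b$ occurs: take for $F$ a product of $b$ pairwise independent linear forms in $x$.

## VII. PARTICULAR CASES

### A. Poles on two surfaces

Let $P,Q$ be coprime nonconstant homogeneous polynomials, and put
$$\mathsf E_{P,Q}=\mathsf R_{PQ}/(\mathsf R_P+\mathsf R_Q),\qquad\mathcal C=\{P=Q=0\}.$$
The curve $\mathcal C$ may be singular or reducible.

A nonzero regular contour for $\mathsf E_{P,Q}$ is a contour $\ell_c$ for $\mathsf R_{PQ}$ that vanishes on $\mathsf R_P$ and $\mathsf R_Q$. Here $c$ is a locally constant, nonconstant function on $\Sigma$. By Sec. VI A, $c$ is constant on the roots of $P$ on $L_0$. Applying Eq. (6.2) to $P$ shows that $c$ is constant on all of $\{P=0\}\cap\mathbf K$. The same holds for $Q$.

The two constants must differ, so $\mathcal C\cap\mathbf K=\emptyset$, and the contour is unique up to scale. Conversely, suppose $\mathcal C\cap\mathbf K=\emptyset$, and let $J$ label the components on which $P=0$. By Eq. (6.7), $\mathcal L_{\ell_J}$ induces an injection on $\mathsf E_{P,Q}$.

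**Corollary.** *The space $\mathsf E_{P,Q}$ has a nonzero admissible form if and only if $\mathcal C\subset\mathbf{PT}^-$. The form is then positive definite and unique up to a positive factor, and its Hilbert space is $\mathcal F$.*

### B. The six monomial cases

The finite monomial spans of Ref. 4 are the spaces $\mathsf E_{P,Q}$ with $P,Q$ two of the coordinates. Passing to the quotient accounts for the rule used there that $x_1$ annihilates monomials with a simple pole in $x_1$.

Of the six coordinate lines, only $x_1=x_2=0$ lies in $\mathbf{PT}^-$. In the other five cases there is therefore no nonzero admissible form at all. In the remaining case (a), with the residue taken at $x_2=0$,
$$\mathcal L_\ell\big(x_1^{-\beta_1-1}x_2^{-\beta_2-1}y^\gamma\big)=\frac{\xi^\beta\eta^\gamma}{\beta!}.\tag{7.1}$$
These vectors are orthogonal, with squared norms $\gamma!/\beta!$. This is the inner product of Ref. 4, apart from its overall factor $2(4\pi)^4$.

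### C. An irreducible quadric

Let $F=x_1x_2-\kappa y_1y_2$ with $\kappa\ne0$. There is one contour up to scale, and
$$\mathcal L_\ell\frac1F=\sum_{k\ge0}\frac{\kappa^k(\xi_1\xi_2\eta_1\eta_2)^k}{(k!)^2},\qquad\Big\|\mathcal L_\ell\frac1F\Big\|^2=\sum_{k\ge0}|\kappa|^{2k}.\tag{7.2}$$
For $|\kappa|<1$, we have $2|x_1x_2|<|x|^2$ on $\Sigma$. The sign of $|x_1|-|x_2|$ then separates $\Sigma$, and $b=2$. Hence $\mathsf R_F$ modulo polynomials is a pre-Hilbert space.

For $|\kappa|\ge1$, Eq. (7.2) diverges, so there is no nonzero admissible form. At $|\kappa|=1$ the poles are still separated on every line of the open tube. The closed tube in the definition of regularity therefore cannot be replaced by the open one.

### D. A function space without null vectors

Any nonzero $\mathcal D$-stable space of rational functions contains $1$, as one sees by clearing a denominator and differentiating. Equation (2.3) gives $h(x_1,x_1)=-h(1,1)$, so $1$ is null. A quotient is thus unavoidable for rational functions. Appendix B shows that a square root removes this need.

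**Proposition.** *Let $0<\kappa<1$ and $q=\kappa^2y_1^2-x_1^2-x_2^2$. The space of functions $\mathcal D\,q^{-1/2}$, with ordinary multiplication and differentiation, has a positive-definite admissible form.*

## VIII. PENROSE TRANSFORMS AND THE SCALAR PRODUCT OF MASSLESS FIELDS

We now express Eq. (6.6) in space-time terms, using the familiar momentum-space model of the ladder representations [7]. Let $\mathcal D$ act on Schwartz functions of $\lambda\in\mathbb C^2$ by
$$\varpi\mapsto\lambda,\qquad\omega\mapsto\partial_{\bar\lambda},\qquad\partial_\varpi\mapsto\partial_\lambda,\qquad\partial_\omega\mapsto-\bar\lambda .\tag{8.1}$$
This action respects Eq. (2.2) in $L^2(d^4\lambda)$, and the $\mathsf a_\mu$ annihilate $e^{-|\lambda|^2}$. The Bargmann transform [17,20] gives a unitary intertwiner $U:\mathcal F\to L^2(d^4\lambda)$ with $U1=(2/\pi)e^{-|\lambda|^2}$. Put $\chi_i[f]=U\mathcal L_{\ell_i}f$. This is a Schwartz function, since it lies in the domain of every power of $N$.

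For $z$ in the forward tube, write $W=iz$, so that $W+W^\dagger>0$. The line $\omega=W\varpi$ is $L_B$ with $B=(1-W)(1+W)^{-1}$. Let $\Gamma_i$ encircle its intersection with $\Sigma_i$ and no other pole. We claim that, for $f$ of degree $-2$,
$$\frac1{2\pi i}\oint_{\Gamma_i}f(W\varpi,\varpi)\,D\varpi=\frac1\pi\int\chi_i[f](\lambda)\,e^{-\lambda^\dagger W\lambda}\,d^4\lambda .\tag{8.2}$$

Both sides are holomorphic on the tube. At $W=1$ we have $y=0$ and $Dx=2D\varpi$, so the left side is $\ell_i(f)/2$. The right side is $\langle U1,\chi_i[f]\rangle/2=\ell_i(f)/2$. On either side, $\partial/\partial W_{jk}$ replaces $f$ by $\varpi_k\partial_{\omega_j}f$, which again has degree $-2$. All Taylor coefficients at $W=1$ therefore agree, and Eq. (8.2) follows.

For helicity $s>0$, the Penrose transform first multiplies $f$ by $2s$ components of $\varpi$. For $s<0$, it applies $-2s$ derivatives $\partial_\omega$. By Eq. (8.1), these operations insert the usual polarization factors $\lambda$ or $-\bar\lambda$ in Eq. (8.2). The exponential there is $e^{-ip\cdot z}$, with $p_{\alpha\dot\alpha}=\bar\lambda_\alpha\lambda_{\dot\alpha}$.

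Thus $\chi_i[f]$ is the momentum-space wave function of the field obtained from $\Gamma_i$. Integrating $d^4\lambda$ over the phase of $\lambda$ gives a constant multiple of the invariant measure $d^3p/p^0$. Equation (6.6) becomes
$$h(f,g)=\sum_{i,j=1}^{b-1}H_{ij}\int\overline{\chi_i[f]}\,\chi_j[g]\,d^4\lambda .\tag{8.3}$$
Every admissible form on $\mathsf R_F$ is therefore a combination of standard scalar products of massless fields. By Eq. (7.1), the positive inner product of Ref. 4 is that scalar product up to one constant, the same for all helicities.

## IX. SUMMARY AND DISCUSSION

We have classified the positive semidefinite inner products compatible with twistor quantization on every module of finite type. Each comes from contours whose fields are holomorphic on the closed forward tube, and each such contour gives one. This explains why positivity and regularity selected the same case in Ref. 4. For rational functions, the number of independent contours is $b-1$, and the null vectors and space-time scalar products are explicit.

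Two limits remain. We have not classified indefinite forms. Also, Lemma 2 uses regular holonomicity, so the classification does not cover arbitrary spaces of functions with essential singularities.

## APPENDIX A: THE NULL VECTORS

Assume $b\ge2$. The contour $\ell_J$ vanishes on $\mathsf R_{F_{J^c}}$, whose elements have no poles at the encircled points. It vanishes on $\mathsf R_{F_J}$ by the residue theorem. Both spaces are submodules, so they lie in $\ker\mathcal L_{\ell_J}$.

The kernel is spanned by homogeneous elements. Let $f=R/F^k$ be one of degree $n$, and expand $f=\sum_\gamma f_\gamma(x)y^\gamma$. By Eq. (3.3), $\ell_J(x^\beta f_\gamma)=0$ for all $\beta,\gamma$. Choose linear coordinates with $x_1\ne0$ at the $p_a$, and write $\Sigma_J=\bigcup_{i\in J}\Sigma_i$.

Put $m=n-|\gamma|$. Let $\Pi_\gamma(\zeta)$ be the sum of the principal parts of $f_\gamma(1,\zeta)$ at the points $p_a\in\Sigma_J$. For $0\le j\le-m-2$, the coefficient of $\zeta^{-j-1}$ in its expansion at infinity is
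$$\ell_J\big(x_1^{-m-2-j}x_2^jf_\gamma\big)=0 .$$
Hence $\Pi_\gamma=O(\zeta^m)$ at infinity; for $m\ge-1$ this is automatic. The homogeneous function $g_\gamma=x_1^m\Pi_\gamma(x_2/x_1)$ therefore has poles only at the $p_a\in\Sigma_J$. The difference $f_\gamma-g_\gamma$ has poles only at the other $p_a$.

Form the formal series $g=\sum_\gamma g_\gamma y^\gamma$. The identity
$$F^kg=R-F^k(f-g)$$
shows that the coefficient of $y^\gamma$ in $F^kg$ has no poles. It is a homogeneous polynomial of degree $\deg R-|\gamma|$, and so vanishes for large $|\gamma|$. Thus $F^kg$ is a polynomial and $g\in\mathsf R_F$.

At a point $p_a\notin\Sigma_J$, this polynomial is divisible by $F^k$ in the completed local ring. By faithful flatness it is divisible in the local ring itself, so $g$ is regular there. An irreducible factor of the reduced denominator of $g$ therefore meets $L_0$ only in $\Sigma_J$. Applying Eq. (6.2) to that factor shows that it divides $F_J$. Hence $g\in\mathsf R_{F_J}$. In the same way $f-g\in\mathsf R_{F_{J^c}}$, which proves Eq. (6.7).

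Finally, let $H$ be positive definite. The null space of $h$ is then $\bigcap_i\ker\mathcal L_{\ell_i}$, which contains each $\mathsf R_{F_{\{i\}}}$ by Eq. (6.7). For $f$ in this null space, choose $g_i\in\mathsf R_{F_{\{i\}}}$ such that $f-g_i$ is regular at the points $p_a\in\Sigma_i$. Then $f-\sum_ig_i$ has no pole on $L_0$. Since every surface meets $L_0$, it is a polynomial. This completes the proof of Theorem 2.

## APPENDIX B: PROOF OF THE PROPOSITION

For a polynomial $R$, real $\eta$ with $\eta_1>0$, and large $\operatorname{Re}\sigma$, define
$$\Lambda(Rq^\sigma)(\xi,\eta)=\int_{x\in\mathbb R^2,\ q(x,\eta)>0}R(x,\eta)\,q(x,\eta)^\sigma e^{\xi\cdot x}\,d^2x .\tag{B1}$$
Differentiation under the integral and integration by parts show that $\Lambda$ intertwines the action of $\mathcal D$ with Eq. (3.1).

Near the boundary of the disc, $q$ is a coordinate. The integral therefore continues meromorphically in $\sigma$, with poles only at negative integers. The intertwining identities persist, so $\Lambda$ is a homomorphism on $\mathsf R_q\,q^{1/2}$.

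For $\sigma=-1/2$, Eq. (B1) is $(2\kappa\eta_1)^{-1}$ times the surface integral of $e^{\xi\cdot x}$ over a sphere of radius $\kappa\eta_1$ in $\mathbb R^3$. Hence
$$\Lambda(q^{-1/2})=2\pi\sum_{k\ge0}\frac{(\kappa\eta_1)^{2k+1}(\xi_1^2+\xi_2^2)^k}{(2k+1)!}.\tag{B2}$$
Since $\|(\xi_1^2+\xi_2^2)^k\|^2=4^k(k!)^2\le(2k+1)!$, the $k$th term has squared norm at most $4\pi^2\kappa^{4k+2}$. This decays geometrically. Thus $\Lambda$ maps $\mathcal D\,q^{-1/2}$ into $\mathcal F$, and $\langle\Lambda f,\Lambda g\rangle$ is admissible.

Suppose that $\ker\Lambda$ contains $Rq^{k+1/2}$ with $R\ne0$. Multiplying by a power of $q$, we may take $k\ge0$. The kernel is a submodule, and
$$\big(q\,\partial_A-(k+\tfrac12)(\partial_Aq)\big)\big(Rq^{k+1/2}\big)=(\partial_AR)\,q^{k+3/2}.$$
Repeating this step reduces $R$ to a nonzero constant. The kernel then contains $q^{k'+1/2}$ for some $k'\ge0$. But for this function Eq. (B1) is positive at $\xi=0$. Hence $\Lambda$ is injective, and the form is positive definite.
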